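\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pm}{\mathcal{P}_m}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Existence thresholds for the pseudo-relativistic operator]
{Sharp existence thresholds for semilinear equations with the pseudo-relativistic operator on a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive bounded solutions of
\[
(\sqrt{-\Delta+m^2}-m)u=u^p\quad\textrm{in}~\Omega,\qquad u=0\quad\textrm{on}~\partial\Omega,
\]
where $\Omega\subset\R^n$, $n\ge3$, is a smooth bounded domain and the operator is defined spectrally. We prove that $(i)$ for every $\Omega$ and every $m>0$, the range of existence extends strictly beyond the $H^{1/2}$ critical exponent $\frac{n+1}{n-1}$; $(ii)$ for every $\Omega$, it contains all $p>1$ below
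\[
\tfrac{n+1}{n-1}+(\kappa_1+o(1))(\rho_1m)^{\frac{n-1}{n-2}}\ \ (m\to0^+),\qquad
\tfrac{n+2}{n-2}-(\kappa_2+o(1))(\rho_2m)^{-\frac{2(n-2)}{n}}\ \ (m\to\infty),
\]
where $\kappa_1,\kappa_2$ are explicit and $\rho_1,\rho_2$ are the maximal harmonic radii of $\Omega\times\R$ and $\Omega$; $(iii)$ on every convex domain both expansions are optimal, including the constants. In particular, the non-degeneracy hypothesis of Choi, Hong and Seok is not needed for existence.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a smooth bounded domain in $\R^n$ with $n\ge3$, and let $m>0$. We ask for which exponents $p>1$ the problem
\begin{equation}\label{eq-main}
\left\{\begin{aligned}
\Pm u&=|u|^{p-1}u&&\textrm{in}~\Omega,\\
u&=0&&\textrm{on}~\partial\Omega
\end{aligned}\right.
\end{equation}
has a positive solution. Here $\Pm=\sqrt{-\Delta+m^2}-m$, the relativistic kinetic energy of a particle of mass $m$, is defined through the eigenfunctions of the Dirichlet Laplacian. By a \emph{solution} we always mean a function $u\in H^1_0(\Omega)\cap L^\infty(\Omega)$ that satisfies the equation almost everywhere.

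Two limit problems are attached to \eqref{eq-main}. Since $\Pm\to\sqrt{-\Delta}$ as $m\to0^+$ and $2m\Pm\to-\Delta$ as $m\to\infty$, they are
\begin{equation}\label{eq-limit}
(-\Delta)^{\alpha/2}u=|u|^{p-1}u\quad\textrm{in}~\Omega,\qquad u=0\quad\textrm{on}~\partial\Omega,
\end{equation}
with $\alpha=1$ and $\alpha=2$, respectively. Problem \eqref{eq-limit} has a positive solution when $p$ is less than
\[
p_\alpha^*:=\frac{n+\alpha}{n-\alpha},
\]
and has none when $p\ge p^*_\alpha$ and $\Omega$ is star-shaped (see \cite{CT,T} for $\alpha=1$). One therefore expects the critical exponent of \eqref{eq-main} to move from $p_1^*$ to $p_2^*$ as the mass grows. To make this precise, let $\mathcal E(m)$ be the set of $p>1$ for which \eqref{eq-main} has a positive solution, and put
\[
\underline p(m):=\sup\{q>1~|~(1,q)\subset\mathcal E(m)\},\qquad \overline p(m):=\sup\mathcal E(m).
\]
Thus a positive solution exists for every $1<p<\underline p(m)$ and for no $p>\overline p(m)$.

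Problem \eqref{eq-main} was studied by Choi, Hong and Seok \cite{CHS1}. They found a positive least energy solution for all $m>0$ and $1<p\le p_1^*$, and they excluded nontrivial solutions on star-shaped domains for $p\ge p_2^*$. On such domains this gives $p_1^*\le\underline p(m)\le\overline p(m)\le p_2^*$. For $p_1^*<p<p_2^*$ they obtained a nontrivial solution under two hypotheses: $m$ is sufficiently large, and \eqref{eq-limit} with $\alpha=2$ has a non-degenerate nontrivial solution. Their method, which they also applied on $\R^n$ \cite{CHS2} (see also \cite{S}), is a perturbation argument and does not quantify the mass required. To our knowledge, nothing further is known about \eqref{eq-main} in the intermediate range.

The aim of this paper is to determine how the range of existence depends on $m$ in both limits. The answer involves two lengths. Set
\[
D_1:=\Omega\times\R\subset\R^{n+1},\qquad D_2:=\Omega,
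\]
and identify $\Omega$ with $\Omega\times\{0\}\subset D_1$. For $y\in\Omega$, let $H_\alpha(\cdot,y)$ be the bounded harmonic function in $D_\alpha$ with boundary values $|z-y|^{\alpha-n}$. The Robin function and the maximal harmonic radius of $D_\alpha$ are
\[
R_\alpha(y):=H_\alpha(y,y),\qquad \rho_\alpha:=\Big(\min_\Omega R_\alpha\Big)^{-\frac1{n-\alpha}}.
\]
We also need the constants
\begin{align*}
\kappa_1&:=\frac{2n(n-2)}{n-1}\big[(n-1)^2(n-2)\big]^{-\frac{n-1}{n-2}},\\
\kappa_2&:=\frac{n^2}{n-2}\left[\frac{2\,\Gamma(n)}{n\,\Gamma(n/2)^2}\right]^{\frac2n}\left[\frac{n(n+2)}{4(n+1)(n-2)}\right]^{\frac{n-2}n}.
\end{align*}

The first theorem is an existence result with no assumption on the domain.

\begin{thm}\label{thm-ex}
For every $m>0$ we have $\underline p(m)>\frac{n+1}{n-1}$. Moreover,
\begin{align}
\underline p(m)&\ge\frac{n+1}{n-1}+(\kappa_1+o(1))\,(\rho_1m)^{\frac{n-1}{n-2}}&&\textrm{as}~m\to0^+,\label{eq-ex-1}\\
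\underline p(m)&\ge\frac{n+2}{n-2}-(\kappa_2+o(1))\,(\rho_2m)^{-\frac{2(n-2)}n}&&\textrm{as}~m\to\infty.\label{eq-ex-2}
\end{align}
In particular, if $1<p<\frac{n+2}{n-2}$, then \eqref{eq-main} has a positive solution $u_m$ for all large $m$. These solutions can be chosen so that every sequence $m_k\to\infty$ has a subsequence along which $(2m_k)^{\frac1{p-1}}u_{m_k}$ converges uniformly to a least energy solution of \eqref{eq-limit} with $\alpha=2$.
\end{thm}

Thus $H^{1/2}$ supercritical exponents are admissible for every mass, however small, and existence for large mass does not require non-degeneracy. The second theorem says that \eqref{eq-ex-1} and \eqref{eq-ex-2} cannot be improved on any convex domain.

\begin{thm}\label{thm-convex}
If $\Omega$ is convex, then both $\underline p(m)$ and $\overline p(m)$ are of the form
\begin{align*}
&\frac{n+1}{n-1}+(\kappa_1+o(1))\,(\rho_1m)^{\frac{n-1}{n-2}}&&\textrm{as}~m\to0^+,\\
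&\frac{n+2}{n-2}-(\kappa_2+o(1))\,(\rho_2m)^{-\frac{2(n-2)}n}&&\textrm{as}~m\to\infty.
\end{align*}
\end{thm}

The upper bounds in Theorem \ref{thm-convex} come from our last result. Here $\lambda_1$ is the first Dirichlet eigenvalue of $\Omega$, and
\[
\sigma(p):=n\,\frac{p-1}{p+1}.
\]
The function $\sigma$ is increasing and $\sigma(p^*_\alpha)=\alpha$.

\begin{thm}\label{thm-ne}\mbox{}
\begin{enumerate}[$(i)$]
\item Suppose that $x\cdot\nu\ge0$ on $\partial\Omega$. If
\[
\sigma(p)\ge1+\frac m{\sqrt{\lambda_1+m^2}},
\]
then \eqref{eq-main} has no nontrivial solution, of any sign. In particular $\overline p(m)<\frac{n+2}{n-2}$.
\item Suppose that $x\cdot\nu>0$ on $\partial\Omega$. Then
\begin{equation}\label{eq-rhohat}
\hat\rho_\alpha^{\,\alpha-n}:=\inf_{y\in\Omega}\Big(R_\alpha(y)+\frac{y\cdot\nabla R_\alpha(y)}{n-\alpha}\Big)
\end{equation}
is positive for $\alpha=1,2$, and
\begin{align*}
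\overline p(m)&\le\frac{n+1}{n-1}+(\kappa_1+o(1))\,(\hat\rho_1m)^{\frac{n-1}{n-2}}&&\textrm{as}~m\to0^+,\\
\overline p(m)&\le\frac{n+2}{n-2}-(\kappa_2+o(1))\,(\hat\rho_2m)^{-\frac{2(n-2)}n}&&\textrm{as}~m\to\infty.
\end{align*}
\end{enumerate}
\end{thm}

\begin{rem}\mbox{}
\begin{enumerate}[$(i)$]
\item For $n=3$ we have $\kappa_1=\frac3{16}$ and $\kappa_2=9\big(\frac{80}{3\pi^2}\big)^{1/3}$. For a ball, $\rho_2$ is the radius.
\item The nonexistence statements assume no uniform bound on the energy or the height of the solutions.
\item We do not know whether $\underline p(m)=\overline p(m)$ on convex domains, that is, whether $\mathcal E(m)$ is an interval.
\end{enumerate}
\end{rem}

For $p>p_1^*$, the form $\la\Pm^{-1}f,f\ra$ is unbounded on the unit sphere of $L^{(p+1)/p}$. To prove Theorem \ref{thm-ex} we maximize it under the additional constraint $0\le f\le M$, and we show that this constraint is inactive for a suitable $M$. Such a device goes back at least to Auchmuty and Beals \cite{AB}. The main point here is the choice of $M$. Near the thresholds, a maximizer that touches the constraint must be close to the standard bubble of height $M$, and we choose $M$ so that a slightly wider bubble does better. For Theorem \ref{thm-ne} $(ii)$, we show that the Pohozaev identity by itself bounds the energy of every positive solution near the thresholds. We then evaluate the identity on the bubbles contained in the solution.

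Several ingredients come from earlier work. The Pohozaev identity is a spectral form of the anisotropic identity in \cite{CHS1}. The analogue of Theorem \ref{thm-ne} $(i)$ on $\R^n$ is in \cite{CHS2}, and related identities for the spectral fractional Laplacian are in \cite{BBGT,O}. Bounding the boundary term from below by the $L^1$ norm of the nonlinearity is an idea of Brezis and Nirenberg \cite{BN}. The role of the Robin function in nearly critical problems is known from \cite{BP,H,R}, and from \cite{CKL,DLS} in the fractional case. Its convexity was combined with a Pohozaev identity for the Green function by Grossi and Takahashi \cite{GT}. Finally, \eqref{eq-ex-1} is akin to the existence results for the slightly supercritical Brezis--Nirenberg problem in \cite{DDM,GJP}, which were obtained by reduction and gluing methods.

The paper is arranged as follows. Section \ref{sec-pre} collects facts about $\Pm^{-1}$, Green functions and bubbles. Theorem \ref{thm-ne} is proved in Section \ref{sec-ne}. Section \ref{sec-dual} introduces the constrained problem and expands its energy. Section \ref{sec-compact} treats the cases in which no concentration occurs, and Section \ref{sec-conc} completes the proofs of Theorems \ref{thm-ex} and \ref{thm-convex}. The constants are computed in the appendix.
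\smallskip

\noindent\textbf{Notations.}

\noindent - $\|\cdot\|_q$ is the $L^q$ norm and $\la f,g\ra=\int fg\,dx$. Functions on a domain are extended by zero.

\noindent - $B_R(x)$ is the open ball of radius $R$ about $x$, and $B_R=B_R(0)$.

\noindent - $\nu$ is the outward unit normal and $dS$ is the surface measure. Points of $D_1$ are written $z=(x,t)$.

\noindent - For $0<s<n$, $I_sf=\gamma_s|\cdot|^{s-n}*f$ is the Riesz potential, where $\gamma_s=\frac{\Gamma((n-s)/2)}{2^s\pi^{n/2}\Gamma(s/2)}$.

\noindent - The index $\alpha=1$ refers to the limit $m\to0^+$, and $\alpha=2$ to the limit $m\to\infty$.

\noindent - $C$ and $c$ are positive constants that do not depend on the index $k$ of a sequence.

\section{Preliminary results}\label{sec-pre}

In this section we compare $\Pm^{-1}$ with the two limit operators, state the known results that we use, and fix the rescaling in which all later estimates are made.

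\subsection{The inverse of the pseudo-relativistic operator}
Let $A$ be the Dirichlet Laplacian $-\Delta$ on $\Omega$ and let $\omega=\sqrt{A+m^2}$, so that $\Pm=\omega-m$. The kernel of $e^{-sA}$ is positive and is bounded by the Gaussian $h_s(x-y)$, where $h_s(x)=(4\pi s)^{-n/2}e^{-|x|^2/4s}$. Consequently $0\le A^{-s/2}f\le I_sf$ for $f\ge0$ and $0<s<n$.

\begin{lem}\label{lem-inv}
We have $\Pm^{-1}=2mA^{-1}+(\omega+m)^{-1}$, and $(\omega+m)^{-1}$ has norm at most $\frac1{2m}$ on $L^q(\Omega)$ for $1\le q\le\infty$. If $0\le f\in L^\infty(\Omega)$ and $t\ge0$, then $0\le(\omega+m)^{-1}f\le A^{-1/2}f$ and
\begin{equation}\label{eq-comp}
e^{-t\omega}\Pm^{-1}f\ge e^{-mt}e^{-t\sqrt A}A^{-1/2}f.
\end{equation}
\end{lem}

\begin{proof}
The identity follows from $A=(\omega-m)(\omega+m)$. By the subordination formula,
\begin{equation}\label{eq-sub}
e^{-\tau\Pm}=\int_0^\infty\frac{\tau}{2\sqrt\pi s^{3/2}}\,e^{-\frac{(\tau-2ms)^2}{4s}}e^{-sA}\,ds\qquad(\tau>0,\ m\ge0).
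\end{equation}
The density in \eqref{eq-sub} has total mass one. After multiplication by $e^{-m\tau}$, it is bounded by the density for $m=0$. Hence $e^{-\tau\omega}$ has norm at most $e^{-m\tau}$ on $L^q$, and $0\le e^{-\tau\omega}f\le e^{-\tau\sqrt A}f$. This gives the assertions about $(\omega+m)^{-1}=\int_0^\infty e^{-m\tau}e^{-\tau\omega}d\tau$. Finally, $e^{mt}e^{-t\omega}\Pm^{-1}=\int_t^\infty e^{-\tau\Pm}d\tau$, so \eqref{eq-comp} follows from \eqref{eq-sub} and
\[
\int_t^\infty\tau e^{-\frac{(\tau-2ms)^2}{4s}}d\tau\ge\int_{t+2ms}^\infty(\tau-2ms)e^{-\frac{(\tau-2ms)^2}{4s}}d\tau=\int_t^\infty\tau e^{-\frac{\tau^2}{4s}}d\tau.\qedhere
\]
\end{proof}

\subsection{Green and Robin functions}
The Green function of $-\Delta$ in $D_\alpha$ with pole at $y\in\Omega$ is
\[
\mathcal G_\alpha(z,y)=\frac\alpha2\gamma_\alpha\big(|z-y|^{\alpha-n}-H_\alpha(z,y)\big).
\]
Separation of variables gives
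\begin{equation}\label{eq-cyl}
e^{-|t|\sqrt A}A^{-1/2}f(x)=2\int_\Omega\mathcal G_1((x,t),y)f(y)\,dy,
\end{equation}
and shows that $\mathcal G_1$ and its derivatives decay exponentially as $|t|\to\infty$. For both values of $\alpha$, the kernel of $A^{-\alpha/2}$ is therefore $\gamma_\alpha(|x-y|^{\alpha-n}-H_\alpha(x,y))$.

Let $\Pi_\alpha(y,z)=-\partial_{\nu_z}\mathcal G_\alpha(z,y)>0$, $z\in\partial D_\alpha$, be the Poisson kernel. The probability measure $\Pi_\alpha(y,z)dS_z$ concentrates at $y_0$ as $y\to y_0\in\partial\Omega$. Since $H_\alpha(x,y)=\int\Pi_\alpha(x,z)|z-y|^{\alpha-n}dS_z$ is symmetric in $x,y\in\Omega$, we have
\begin{equation}\label{eq-H}
0<H_\alpha(x,y)\le\operatorname{dist}(x,\partial\Omega)^{\alpha-n},\qquad H_\alpha(x,y)\to\infty\quad\textrm{as}~x,y\to y_0\in\partial\Omega.
\end{equation}
In particular $R_\alpha$ attains its minimum. The next identity is classical for $\alpha=2$; see \cite{BP}.

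\begin{lem}\label{lem-robin}
For $y\in\Omega$,
\[
\frac2\alpha\int_{\partial D_\alpha}(z\cdot\nu)\,\Pi_\alpha(y,z)^2\,dS_z=\gamma_\alpha\big((n-\alpha)R_\alpha(y)+y\cdot\nabla R_\alpha(y)\big).
\]
\end{lem}

\begin{proof}
The operator $\mathcal L=z\cdot\nabla_z+y\cdot\nabla_y+n-\alpha$ annihilates $|z-y|^{\alpha-n}$. Hence $\frac\alpha2\gamma_\alpha\mathcal LH_\alpha=-\mathcal L\mathcal G_\alpha$ is a bounded harmonic function of $z$, with boundary values $(z\cdot\nu)\Pi_\alpha(y,z)$. Evaluate it at $z=y$ by the Poisson formula.
\end{proof}

Cardaliaguet and Tahraoui \cite{CaT} proved that the Robin function of a bounded convex domain in $\R^N$, $N\ge3$, is convex. By the maximum principle, $R_1$ is the pointwise limit on $\Omega$ of the Robin functions of $\Omega\times(-L,L)$ as $L\to\infty$. We thus have the following.

\begin{prop}\label{prop-convex}
If $\Omega$ is convex, then $R_1$ and $R_2$ are convex on $\Omega$.
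\end{prop}

\subsection{Sharp inequalities and entire problems}
Fix $\alpha\in\{1,2\}$ and put $r=\frac{2n}{n+\alpha}$. Let $W$ be the positive multiple of $(1+|x|^2)^{-\frac{n-\alpha}2}$ for which $F:=W^{p^*_\alpha}$ satisfies $W=I_\alpha F$. For $\tau>0$ set
\[
W_\tau=\tau^{-\frac{n-\alpha}2}W(\cdot/\tau),\qquad F_\tau=W_\tau^{p^*_\alpha}=\tau^{-\frac{n+\alpha}2}F(\cdot/\tau),\qquad E_*=\la W_\tau,F_\tau\ra=\|F\|_r^r.
\]
By the Hardy--Littlewood--Sobolev (HLS) inequality, $I_s$ maps $L^{q'}(\R^n)$ to $L^q(\R^n)$ whenever $\frac1{q'}=\frac1q+\frac sn$ and $1<q'<q<\infty$. Let $S$ be the best constant in $\la I_\alpha f,f\ra\le S\|f\|_r^2$. We use the following known results.

\begin{prop}\label{prop-known}\mbox{}
\begin{enumerate}[$(i)$]
\item \textup{(Lieb \cite{L}, Lions \cite{Li})} We have $S\|F\|_r^2=E_*$. If $f_k\ge0$, $\|f_k\|_r\to\|F\|_r$ and $\la I_\alpha f_k,f_k\ra\to E_*$, then along a subsequence $\|f_k(\cdot+x_k)-F_{\tau_k}\|_r\to0$ for some $x_k\in\R^n$ and $\tau_k>0$.
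\item \textup{(Chen, Li and Ou \cite{CLO})} Every positive solution $w\in L^{p^*_\alpha+1}(\R^n)$ of $w=I_\alpha(w^{p^*_\alpha})$ is a translate of some $W_\tau$.
\end{enumerate}
\end{prop}

To treat both limits together, we define
\[
\begin{array}{llll}
\beta=1,&\quad\theta=\frac{n-1}{n-2},&\quad a=\|W\|_2^2/E_*&\quad\textrm{if}~\alpha=1,\\[4pt]
\beta=-2,&\quad\theta=-\frac{2(n-2)}n,&\quad a=\|F\|_2^2/(4E_*)&\quad\textrm{if}~\alpha=2,
\end{array}
\]
and $b=\gamma_\alpha\|F\|_1^2/E_*$. By scaling, $\gamma_\alpha\|F_\tau\|_1^2=bE_*\tau^{n-\alpha}$ and
\begin{equation}\label{eq-scal}
\la I_2F_\tau,F_\tau\ra=aE_*\tau\quad(\alpha=1),\qquad\|F_\tau\|_2^2=4aE_*\tau^{-2}\quad(\alpha=2).
\end{equation}
Both the existence and the nonexistence proofs lead to the function
\[
\psi(\tau;\rho):=\beta a\tau^\beta-(n-\alpha)b\,(\tau/\rho)^{n-\alpha},\qquad\Psi(\rho):=\max_{\tau>0}\psi(\tau;\rho).
\]
We check in the appendix that
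\begin{equation}\label{eq-kappa}
\frac{\Psi(\rho)}{\sigma'(p_\alpha^*)}=\begin{cases}\kappa_1\rho^\theta&\textrm{if}~\alpha=1,\\-\kappa_2\rho^\theta&\textrm{if}~\alpha=2.\end{cases}
\end{equation}
The relevant length scale is $\ell(m):=m^{\theta/(n-\alpha)}$. It tends to zero in the limit under consideration, and
\begin{equation}\label{eq-ell}
(m\,\ell(m))^\beta=\ell(m)^{n-\alpha}=m^\theta.
\end{equation}

\subsection{Rescaling}\label{subsec-resc}
Given sequences $m_k>0$, $p_k>1$ and $\ell_k>0$, we write
\[
\Omega_k=\ell_k^{-1}\Omega,\qquad\mu_k=m_k\ell_k,\qquad\ep_k=\mu_k^\beta,\qquad\delta_k=\alpha-\sigma(p_k),
\]
and $r_k=\frac{p_k+1}{p_k}=\frac{2n}{n+\alpha-\delta_k}$. Let $A_k$ be the Dirichlet Laplacian on $\Omega_k$, let $\omega_k=\sqrt{A_k+\mu_k^2}$, and set
\[
G_k=(\omega_k-\mu_k)^{-1}\quad(\alpha=1),\qquad G_k=\frac1{2\mu_k}(\omega_k-\mu_k)^{-1}\quad(\alpha=2).
\]
A dilation and multiplication by a constant turn the positive solutions of \eqref{eq-main} with $(m,p)=(m_k,p_k)$ into the positive bounded solutions of
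\begin{equation}\label{eq-resc}
v=G_k(v^{p_k})\quad\textrm{in}~\Omega_k,
\end{equation}
and conversely. With $T_k:=G_k-A_k^{-\alpha/2}$ we have, for $x\in\Omega_k$,
\begin{equation}\label{eq-split}
G_kf(x)=I_\alpha f(x)-\gamma_\alpha\ell_k^{n-\alpha}\int_{\Omega_k}H_\alpha(\ell_kx,\ell_ky)f(y)\,dy+T_kf(x).
\end{equation}

Let $0\le f\in L^\infty(\Omega_k)$. If $\alpha=1$, Lemma \ref{lem-inv} on $\Omega_k$ and the bound $\operatorname{diam}\Omega_k\le C/\ell_k$ give
\begin{equation}\label{eq-T1}
0\le T_kf\le2\mu_kI_2f\le Cm_kI_1f\quad\textrm{in}~\Omega_k.
\end{equation}
If $\alpha=2$, then $T_k=\frac1{2\mu_k}(\omega_k+\mu_k)^{-1}$. Hence, with $Y_k(f):=\la\mu_k\omega_k^{-1}f,f\ra$ and $1\le q\le\infty$,
\begin{equation}\label{eq-T2}
T_kf\ge0,\qquad\|T_kf\|_q\le\frac{\ep_k}4\|f\|_q,\qquad\frac{\ep_k}4Y_k(f)\le\la T_kf,f\ra\le\frac{\ep_k}2Y_k(f).
\end{equation}
Moreover, since $\omega_k/\mu_k\le1+\ep_kA_k$, completing the square yields
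\begin{equation}\label{eq-Y}
Y_k(f)\ge2\la f,\phi\ra-\|\phi\|_2^2-\ep_k\|\nabla\phi\|_2^2\qquad\textrm{for all}~\phi\in C_c^\infty(\Omega_k).
\end{equation}

\section{Nonexistence results (Proof of Theorem \ref{thm-ne})}\label{sec-ne}

In this section we first write the Pohozaev identity in two forms, one for each limit. We then estimate its boundary term, and finally pass to the limit along a sequence of solutions.

\subsection{The Pohozaev identity}
The following is equivalent to the identity in \cite[Section 3]{CHS1}. We include the short proof.

\begin{prop}\label{prop-poh}
Let $u$ be a constant multiple of a solution of \eqref{eq-main}, and set
\[
\mathcal J(u):=\int_0^\infty\!\!\int_{\partial\Omega}(x\cdot\nu)\big(\partial_\nu e^{-t\omega}u\big)^2dS\,dt.
\]
Then
\begin{align}
(\sigma(p)-1)\la\Pm u,u\ra+\mathcal J(u)&=m\la\omega^{-1}\Pm u,u\ra,\label{eq-P1}\\
(\sigma(p)-2)\la\Pm u,u\ra+\mathcal J(u)&=-\la\omega^{-1}\Pm u,\Pm u\ra.\label{eq-P2}
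\end{align}
\end{prop}

\begin{proof}
Since $|u|^{p-1}u\in H^1_0$, we have $u\in H^2\cap H^1_0$. So $U(t)=e^{-t\omega}u$ is continuous on $[0,\infty)$ with values in $H^2\cap H^1_0$, is $C^1$ in $H^1_0$ and $C^2$ in $L^2$, and decays exponentially. It solves $U_{tt}=(A+m^2)U$. Rellich's identity
\[
\la AU,x\cdot\nabla U\ra=\Big(1-\frac n2\Big)\|\nabla U\|_2^2-\frac12\int_{\partial\Omega}(x\cdot\nu)(\partial_\nu U)^2dS
\]
gives
\[
\frac d{dt}\la U_t,x\cdot\nabla U\ra=-n\|\omega U\|_2^2+\|\nabla U\|_2^2-\frac12\int_{\partial\Omega}(x\cdot\nu)(\partial_\nu U)^2dS.
\]
We integrate over $t>0$ and subtract $m\la u,x\cdot\nabla u\ra=-\frac{nm}2\|u\|_2^2$ to get
\[
\la\Pm u,x\cdot\nabla u\ra=-\frac n2\la\Pm u,u\ra+\frac12\la A\omega^{-1}u,u\ra-\frac12\mathcal J(u).
\]
By the equation, the left side is $-\frac n{p+1}\la\Pm u,u\ra$. Thus $\sigma(p)\la\Pm u,u\ra+\mathcal J(u)=\la A\omega^{-1}u,u\ra$. It remains to note that $A\omega^{-1}=\Pm+m\omega^{-1}\Pm=2\Pm-\omega^{-1}\Pm^2$.
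\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ne} $(i)$]
Let $u\not\equiv0$ be a solution. The right side of \eqref{eq-P1} is at most $m(\lambda_1+m^2)^{-1/2}\la\Pm u,u\ra$, with equality only if $u$ is a first eigenfunction. Since $\mathcal J(u)\ge0$, the hypothesis forces $u$ to be a first eigenfunction with $\mathcal J(u)=0$. This is impossible, because Rellich's identity then gives $\int_{\partial\Omega}(x\cdot\nu)(\partial_\nu u)^2dS=2\lambda_1\|u\|_2^2>0$.
\end{proof}

\subsection{The boundary term}
For the rest of this section we assume that $x\cdot\nu>0$ on $\partial\Omega$. For $0\le g\in L^\infty(\Omega)$, put $\Pi_\alpha g(z)=\int_\Omega\Pi_\alpha(y,z)g(y)\,dy$ and
\[
\mathcal B_{1,m}(g):=2\int_{\partial D_1}e^{-2m|t|}(z\cdot\nu)(\Pi_1g)^2dS,\qquad
\mathcal B_{2,m}(g):=\int_{\partial\Omega}(z\cdot\nu)(\Pi_2g)^2dS.
\]
The second functional does not depend on $m$. Both are monotone and superadditive on nonnegative functions.

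\begin{lem}\label{lem-J}
If $0\le g\in L^\infty(\Omega)\cap H^1_0(\Omega)$ and $u=\Pm^{-1}g$, then
\[
\mathcal J(u)\ge\mathcal B_{1,m}(g)\qquad\textrm{and}\qquad\mathcal J(u)\ge2m\,\mathcal B_{2,m}(g).
\]
\end{lem}

\begin{proof}
Both sides of \eqref{eq-comp} vanish on $\partial\Omega$. So \eqref{eq-cyl} gives $-\partial_\nu e^{-t\omega}u\ge2e^{-mt}\Pi_1g(\cdot,t)$ for $t>0$, and the first inequality follows because $\Pi_1g$ is even in $t$. Next, $A^{-1}g=(\omega+m)^{-1}u=\int_0^\infty e^{-mt}e^{-t\omega}u\,dt$. By the Cauchy--Schwarz inequality,
\[
(\Pi_2g)^2=(\partial_\nu A^{-1}g)^2\le\frac1{2m}\int_0^\infty(\partial_\nu e^{-t\omega}u)^2dt\quad\textrm{on}~\partial\Omega.\qedhere
\]
\end{proof}

\begin{lem}\label{lem-B}
The infimum in \eqref{eq-rhohat} is positive. Let $0\le g_k\in L^\infty(\Omega)$, and assume that $m_k\to0$ if $\alpha=1$.
\begin{enumerate}[$(i)$]
\item We have $\mathcal B_{\alpha,m_k}(g_k)\ge c\|g_k\|_1^2$.
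\item Suppose that the supports of $g_k$ shrink to a point $y\in\overline\Omega$, that $\|g_k\|_1\to c_0>0$, and that $\mathcal B_{\alpha,m_k}(g_k)$ is bounded. Then $y\in\Omega$ and
\[
\liminf_{k\to\infty}\mathcal B_{\alpha,m_k}(g_k)\ge(n-\alpha)\gamma_\alpha\hat\rho_\alpha^{\,\alpha-n}c_0^2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma_0=\partial\Omega\times(-1,1)$ if $\alpha=1$, and $\Sigma_0=\partial\Omega$ if $\alpha=2$. For every nonempty open $\Sigma\subset\Sigma_0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq-CS}
\mathcal B_{\alpha,m_k}(g_k)\ge\frac c{|\Sigma|}\Big(\int_\Omega\pi_\Sigma\,g_k\,dx\Big)^2,\qquad\pi_\Sigma(x):=\int_\Sigma\Pi_\alpha(x,z)\,dS_z,
\end{equation}
with $c$ independent of $\Sigma$. The function $\pi_{\Sigma_0}$ is positive and continuous on $\Omega$, and it tends to $1$ at $\partial\Omega$. Hence it has a positive lower bound, which proves $(i)$. The same argument bounds the integral in Lemma \ref{lem-robin} from below, so the infimum in \eqref{eq-rhohat} is positive.

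If $y\in\partial\Omega$ in $(ii)$, then \eqref{eq-CS} gives $\liminf\mathcal B_{\alpha,m_k}(g_k)\ge cc_0^2/|\Sigma|$ for every neighborhood $\Sigma$ of $y$ in $\Sigma_0$. This contradicts boundedness. So $y\in\Omega$, and $\Pi_\alpha g_k\to c_0\Pi_\alpha(y,\cdot)$ pointwise. Fatou's lemma and Lemma \ref{lem-robin} finish the proof.
\end{proof}

\subsection{Solutions near the thresholds}
Suppose that Theorem \ref{thm-ne} $(ii)$ fails in the limit corresponding to $\alpha$. By \eqref{eq-kappa}, there are masses $m_k$ tending to that limit, exponents $p_k\in\mathcal E(m_k)$, and a number $d$ such that
\begin{equation}\label{eq-d}
d_k:=\frac{\sigma(p_k)-\alpha}{m_k^\theta}\ge d>\Psi(\hat\rho_\alpha).
\end{equation}
Here $d>0$ if $\alpha=1$, and we may take $d<0$ if $\alpha=2$. We rescale with $\ell_k=\ell(m_k)$, so that $\ep_k=\ell_k^{n-\alpha}=m_k^\theta\to0$. Let $v_k$ be a positive bounded solution of \eqref{eq-resc}, let $f_k=v_k^{p_k}$, and put
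\[
E_k=\la v_k,f_k\ra,\qquad X_k=\la A_k^{-1}f_k,f_k\ra,\qquad\mathcal B_k=\mathcal B_{\alpha,m_k}\big(\ell_k^{-n}f_k(\cdot/\ell_k)\big).
\]
By scaling, the functional $\mathcal B_{\alpha,\mu_k}$ of the domain $\Omega_k$ takes the value $\ell_k^{n-\alpha}\mathcal B_k$ at $f_k$. We apply Proposition \ref{prop-poh} and Lemma \ref{lem-J} on $\Omega_k$ with mass $\mu_k$. Dividing \eqref{eq-P1} by $\ep_k$, and \eqref{eq-P2} by $\ep_k/(2\mu_k)$, we obtain
\begin{align}
d_kE_k+\mathcal B_k&\le\|v_k\|_2^2\le(1+o(1))X_k&&\textrm{if}~\alpha=1,\label{eq-R1}\\
d_kE_k+\mathcal B_k&\le-\tfrac12Y_k(f_k)&&\textrm{if}~\alpha=2.\label{eq-R2}
\end{align}
In the last step of \eqref{eq-R1} we used that, on the spectrum of $A_k$,
\[
\big(\sqrt{\lambda+\mu_k^2}-\mu_k\big)^{-1}\le\lambda^{-1/2}+2\mu_k\lambda^{-1}\le\big(1+2m_k\lambda_1^{-1/2}\big)\lambda^{-1/2}.
\]
If $\alpha=2$, then \eqref{eq-T2} and \eqref{eq-R2} give $Y_k(f_k)\le2|d|E_k$ and
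\begin{equation}\label{eq-EX}
X_k\le E_k\le X_k+|d|\ep_kE_k.
\end{equation}
Together with Lemma \ref{lem-B} $(i)$, this shows in both cases that, for large $k$,
\begin{equation}\label{eq-allX}
E_k+\mathcal B_k+\|f_k\|_1^2\le CX_k.
\end{equation}

For $t>0$ we introduce the low frequency part of $X_k$,
\[
X_k^t:=\la e^{-tA_k}A_k^{-1}f_k,f_k\ra=\int_t^\infty\la e^{-sA_k}f_k,f_k\ra\,ds.
\]
The function $K_t:=\int_t^\infty h_s\,ds$ is continuous and vanishes at infinity. It is bounded by $Ct^{1-n/2}$ and by $\gamma_2|x|^{2-n}$. By \eqref{eq-allX},
\begin{equation}\label{eq-low}
X_k^t\le\la K_t*f_k,f_k\ra\le Ct^{1-\frac n2}X_k.
\end{equation}
The symbol of $X_k-X_k^t$ is at most $\min\{t,\lambda^{-1}\}$. This is bounded by $\sqrt t\,\lambda^{-1/2}$, and also by $(t+\ep_k)(1+\ep_k\lambda)^{-1}$. Hence
\begin{equation}\label{eq-high}
X_k-X_k^t\le\begin{cases}\sqrt t\,E_k\le C\sqrt t\,X_k&\textrm{if}~\alpha=1,\\(t+\ep_k)Y_k(f_k)\le C(t+\ep_k)X_k&\textrm{if}~\alpha=2.\end{cases}
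\end{equation}

\begin{lem}\label{lem-energy}
We have $p_k\to p^*_\alpha$, and $c\le X_k\le C$ for large $k$.
\end{lem}

\begin{proof}
By \eqref{eq-low} and \eqref{eq-high}, we can fix $0<t_0<t_1$ such that $X_k-X_k^{t_0}\le X_k/4$ and $X_k^{t_1}\le X_k/4$ for large $k$. If $\alpha=1$, then \eqref{eq-high} with $t=t_1$ gives $X_k\le CE_k$, and so $d_k\le C$ by \eqref{eq-R1}. If $\alpha=2$, then $X_k\le E_k$ and $d_k\le0$. In both cases $X_k$ is comparable to $E_k$ and $d_k$ is bounded. In particular $p_k\to p^*_\alpha$.

Next,
\[
cE_k\le X_k/2\le X_k^{t_0}-X_k^{t_1}\le t_1\la e^{-t_0A_k}f_k,f_k\ra.
\]
We estimate the right side in two ways, using $\|e^{-tA_k}g\|_\infty\le C_t\|g\|_q$, which holds uniformly for $q\ge1$. First,
\[
E_k\le C\|f_k\|_{r_k}\|f_k\|_1\le CE_k^{\frac{p_k}{p_k+1}+\frac12}.
\]
Second, the symbol of $G_k$ is at least $\lambda^{-\alpha/2}\ge ce^{-t_0\lambda/2}$, so
\[
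E_k\le C\la e^{-t_0A_k/2}v_k,f_k\ra\le C\|v_k\|_{p_k+1}\|f_k\|_1\le CE_k^{\frac1{p_k+1}+\frac12}.
\]
The first exponent has a limit greater than $1$, and the second has a limit less than $1$. Hence $c\le E_k\le C$.
\end{proof}

By \eqref{eq-allX}, the quantities $E_k=\|f_k\|_{r_k}^{r_k}$, $\mathcal B_k$ and $\|f_k\|_1$ are now bounded. In particular $f_k$ is bounded in $L^{q_0}(\R^n)$, where $q_0=\frac{1+r}2$.

\begin{lem}\label{lem-profile}
Suppose that $f_k(\cdot+x_k)\rightharpoonup g\not\equiv0$ in $L^{q_0}(\R^n)$. Then $g$ is a translate of some $F_\tau$. Along a subsequence, $\ell_kx_k$ converges to a point of $\Omega$ and $v_k(\cdot+x_k)\to I_\alpha g$ almost everywhere.
\end{lem}

\begin{proof}
For large $R$, the integrals $\int_{B_R(x_k)}f_k$ have a positive limit. Along a subsequence $\ell_kx_k\to y\in\overline\Omega$, and Lemma \ref{lem-B} $(ii)$, applied to the part of $f_k$ in $B_R(x_k)$, shows that $y\in\Omega$.

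Consider \eqref{eq-split} with $f=f_k$ on the ball $B_R(x_k)$, which lies in $\Omega_k$ for large $k$. The second term tends to zero uniformly by \eqref{eq-H}. The third has $L^1(B_R(x_k))$ norm at most $C_R\,\ep_k\|f_k\|_1$, by \eqref{eq-T1} or \eqref{eq-T2}. The Riesz kernel is the sum of a function in $C_c(\R^n)$, a function of arbitrarily small $L^1$ norm, and a function of arbitrarily small $L^\infty$ norm. Since $\|f_k\|_1\le C$, it follows that $I_\alpha f_k(\cdot+x_k)\to w:=I_\alpha g$ in $L^1_{\rm loc}$.

Hence $v_k(\cdot+x_k)\to w$ in $L^1_{\rm loc}$, and almost everywhere along a subsequence. Therefore $g=w^{p^*_\alpha}$, and $w\in L^{p^*_\alpha+1}$ by Fatou's lemma. Now apply Proposition \ref{prop-known} $(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ne} $(ii)$]
Consider families of points $x_k^1,\dots,x_k^J$, defined along some subsequence, such that $|x_k^i-x_k^j|\to\infty$ for $i\ne j$ and $f_k(\cdot+x_k^j)\rightharpoonup g^j\not\equiv0$ in $L^{q_0}$. We may assume that the conclusions of Lemma \ref{lem-profile} hold for each $j$, so that $g^j$ is a translate of some $F_{\tau_j}$. By Fatou's lemma,
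\begin{equation}\label{eq-E-low}
\liminf_{k\to\infty}E_k\ge JE_*.
\end{equation}
So there is a family with the largest possible $J\ge0$. We fix it, together with its subsequence.

Let $O_{k,R}=\R^n\setminus\bigcup_jB_R(x_k^j)$. Then
\[
\lim_{R\to\infty}\limsup_{k\to\infty}\sup_{x\in O_{k,R}}\int_{B_1(x)}f_k=0,
\]
since otherwise a diagonal argument would enlarge the family. As $K_t$ vanishes at infinity and $\|f_k\|_1\le C$, the same double limit of $\sup_{O_{k,R}}K_t*f_k$ is zero for each fixed $t$. Also $(K_t*f_k)(\cdot+x_k^j)\to K_t*g^j$ locally uniformly. Consequently
\[
\limsup_{k\to\infty}X_k^t\le\sum_{j=1}^J\la K_t*g^j,g^j\ra\le\sum_{j=1}^J\la I_2F_{\tau_j},F_{\tau_j}\ra.
\]
Letting $t\to0$ and using \eqref{eq-high}, we find
\begin{equation}\label{eq-X-up}
\limsup_{k\to\infty}X_k\le\sum_{j=1}^J\la I_2F_{\tau_j},F_{\tau_j}\ra.
\end{equation}
In particular $J\ge1$, by Lemma \ref{lem-energy}. We now apply Lemma \ref{lem-B} $(ii)$ to the part of $f_k$ in each $B_R(x_k^j)$, use superadditivity, and let $R\to\infty$. This gives
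\begin{equation}\label{eq-B-low}
\liminf_{k\to\infty}\mathcal B_k\ge E_*\sum_{j=1}^J(n-\alpha)b\,(\tau_j/\hat\rho_\alpha)^{n-\alpha}.
\end{equation}

We claim that
\begin{equation}\label{eq-final}
dJ\le\sum_{j=1}^J\psi(\tau_j;\hat\rho_\alpha).
\end{equation}
If $\alpha=1$, then $d>0$, and the claim follows by inserting \eqref{eq-E-low}--\eqref{eq-B-low} into \eqref{eq-R1} and using \eqref{eq-scal}. If $\alpha=2$, then \eqref{eq-EX} and \eqref{eq-X-up} give $\limsup E_k\le JE_*$. We take $\phi=\sum_j\phi^j(\cdot-x_k^j)$ in \eqref{eq-Y}, where $\phi^j\in C_c^\infty(\R^n)$ approximates $g^j$ in $L^2$, and obtain
\[
\liminf_{k\to\infty}Y_k(f_k)\ge\sum_{j=1}^J\|F_{\tau_j}\|_2^2=4aE_*\sum_{j=1}^J\tau_j^{-2}.
\]
Since $d<0$, the claim now follows from \eqref{eq-R2} and \eqref{eq-B-low}.

As $J\ge1$, \eqref{eq-final} implies $d\le\Psi(\hat\rho_\alpha)$. This contradicts \eqref{eq-d}.
\end{proof}

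\section{A constrained dual problem}\label{sec-dual}

From now on $\Omega$ is an arbitrary smooth bounded domain. In this section we set up the variational problem that produces all our solutions, and we expand its energy near a bubble.

\begin{lem}\label{lem-max}
Let $D$ be a smooth bounded domain, and let $G$ be a positive multiple of $\mathcal P_\mu^{-1}$ on $D$, where $\mu>0$. Let $p>1$, $\bar r=\frac{p+1}p$ and $0<N<M|D|^{1/\bar r}$. Then $\la Gf,f\ra$ attains its maximum on
\[
\mathcal K=\{f~|~0\le f\le M~\textrm{in}~D,\ \|f\|_{\bar r}\le N\}.
\]
If $f$ is a maximizer and $v=Gf$, then $\|f\|_{\bar r}=N$, and there is $\zeta>0$ such that
\begin{equation}\label{eq-EL}
f=\min\{M,(v/\zeta)^p\},\qquad\la Gf,f\ra\le\zeta N^{\bar r}+M\|v\|_\infty\,|\{f=M\}|.
\end{equation}
If $\|f\|_\infty<M$, then $u=\zeta^{-\frac1{p-1}}f^{1/p}$ is a positive bounded solution of $u=G(u^p)$.
\end{lem}

\begin{proof}
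The set $\mathcal K$ is convex and weakly compact in $L^2(D)$, and $G$ is compact on $L^2(D)$. So a maximizer $f\not\equiv0$ exists, and it also maximizes $\la v,\cdot\ra$ on $\mathcal K$. The function $v$ is positive and bounded by Lemma \ref{lem-inv}. By continuity we can choose $\zeta>0$ so that $g=\min\{M,(v/\zeta)^p\}$ satisfies $\|g\|_{\bar r}=N$. Then
\[
\int_D\Big(vf-\frac\zeta{\bar r}f^{\bar r}\Big)dx\ge\int_D\Big(vg-\frac\zeta{\bar r}g^{\bar r}\Big)dx.
\]
But $g(x)$ is the unique maximum point of $s\mapsto v(x)s-\zeta s^{\bar r}/\bar r$ on $[0,M]$. Hence $f=g$. The remaining assertions follow because $v=\zeta f^{1/p}$ on $\{f<M\}$.
\end{proof}

We return to the notation of Section \ref{subsec-resc}. A sequence $(m_k,p_k,\ell_k)$ is called \emph{admissible} if $m_k\to0$ (for $\alpha=1$) or $m_k\to\infty$ (for $\alpha=2$), and
\[
\ell_k\to0,\qquad\ep_k\to0,\qquad\delta_k\log\ell_k\to0.
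\]
For such a sequence we set $\eta_k=|\delta_k|+\ep_k+\ell_k^{n-\alpha}$ and
\begin{align*}
Q_k(f)&:=\log\frac{\la G_kf,f\ra}{S\|f\|_{r_k}^2},\\
\Phi_k(\tau)&:=2\log\frac{\|F\|_r}{\|F\|_{r_k}}+\delta_k\log\tau+a\ep_k\tau^\beta-b\Big(\frac{\ell_k\tau}{\rho_\alpha}\Big)^{n-\alpha}.
\end{align*}
Let $y_0$ be a minimum point of $R_\alpha$ and let $R_0=\frac12\operatorname{dist}(y_0,\partial\Omega)$. Our test functions are
\[
g_{k,\tau}:=\big(F_\tau\mathbf 1_{B_{R_0/\ell_k}}\big)(\cdot-y_0/\ell_k).
\]

\begin{lem}\label{lem-exp}
Let $(m_k,p_k,\ell_k)$ be admissible and let $\tau>0$.
\begin{enumerate}[$(i)$]
\item Suppose that $0\le f_k\le C$, that $f_k$ vanishes outside $\Omega_k$, and that $f_k(\cdot+x_k)\to F_\tau$ in $L^1(\R^n)$ for some points $x_k$. Then $Q_k(f_k)\le\Phi_k(\tau)+o(\eta_k)$.
\item We have $Q_k(g_{k,\tau})=\Phi_k(\tau)+o(\eta_k)$.
\end{enumerate}
\end{lem}

\begin{proof}
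$(i)$ The convergence holds in $L^q$ for every $1\le q<\infty$. Arguing along subsequences, we may assume that $\ell_kx_k\to y\in\overline\Omega$.

The functions $s^q$ and $s^q\log s$ are Lipschitz on $[0,C]$, uniformly for $q$ near $r$. So $q\mapsto\log\|f_k\|_q$ converges to $q\mapsto\log\|F_\tau\|_q$ in $C^1$ near $r$. Since $r_k-r=O(\delta_k)$ and $\|F_\tau\|_{r_k}=\tau^{-\delta_k/2}\|F\|_{r_k}$, we get
\begin{equation}\label{eq-norm}
2\log\frac{\|f_k\|_r}{\|f_k\|_{r_k}}=2\log\frac{\|F\|_r}{\|F\|_{r_k}}+\delta_k\log\tau+o(\eta_k).
\end{equation}
Next we estimate the three terms of $\la G_kf_k,f_k\ra$ given by \eqref{eq-split}. We claim that
\begin{align}
\la I_\alpha f_k,f_k\ra&\le S\|f_k\|_r^2+o(\eta_k),\label{eq-e1}\\
\gamma_\alpha\iint H_\alpha(\ell_kx,\ell_kx')f_k(x)f_k(x')\,dxdx'&\ge bE_*(\tau/\rho_\alpha)^{n-\alpha}+o(1),\label{eq-e2}\\
\la T_kf_k,f_k\ra&\le\ep_k\big(aE_*\tau^\beta+o(1)\big).\label{eq-e3}
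\end{align}
The first is the sharp HLS inequality. By \eqref{eq-H}, the lower limit of $H_\alpha$ at $(y,y)$ is at least $\rho_\alpha^{\alpha-n}$, whether or not $y\in\partial\Omega$. Restricting both integrations to $B_R(x_k)$ and letting $R\to\infty$ proves \eqref{eq-e2}. For $\alpha=2$, \eqref{eq-e3} follows from \eqref{eq-T2} and \eqref{eq-scal}. For $\alpha=1$ we have $T_k=\mu_kA_k^{-1}+(\omega_k-\sqrt{A_k})A_k^{-1}$ and
\[
0\le\sqrt{\lambda+\mu_k^2}-\sqrt\lambda\le\min\{\mu_k,\mu_k^2\lambda^{-1/2}\}\le\mu_k^{3/2}\lambda^{-1/4}.
\]
Since $\frac52<n$, the HLS inequality gives
\begin{equation}\label{eq-e4}
0\le\la T_kf_k,f_k\ra-\mu_k\la A_k^{-1}f_k,f_k\ra\le\mu_k^{3/2}\la I_{5/2}f_k,f_k\ra=o(\mu_k).
\end{equation}
Now \eqref{eq-e3} follows from $\la A_k^{-1}f_k,f_k\ra\le\la I_2f_k,f_k\ra\to aE_*\tau$.

As $S\|f_k\|_r^2\to E_*$, the three estimates yield
\[
\log\frac{\la G_kf_k,f_k\ra}{S\|f_k\|_r^2}\le a\ep_k\tau^\beta-b\Big(\frac{\ell_k\tau}{\rho_\alpha}\Big)^{n-\alpha}+o(\eta_k).
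\]
Adding \eqref{eq-norm} proves $(i)$.

$(ii)$ It suffices to show that \eqref{eq-e1}--\eqref{eq-e3} are equalities for $f_k=g_{k,\tau}$. First,
\[
\la I_\alpha f_k,f_k\ra\ge E_*-2\int_{|x|>R_0/\ell_k}W_\tau F_\tau\,dx\ge S\|f_k\|_r^2-C\ell_k^n.
\]
Second, $H_1$ and $H_2$ are bounded and continuous on $B_{R_0}(y_0)\times B_{R_0}(y_0)$, so dominated convergence gives equality in \eqref{eq-e2}. For $\alpha=1$, the bound on $H_2$ gives $\la A_k^{-1}f_k,f_k\ra=\la I_2f_k,f_k\ra+O(\ell_k^{n-2})$, and equality in \eqref{eq-e3} follows from \eqref{eq-e4}. For $\alpha=2$, \eqref{eq-Y} gives $\liminf Y_k(f_k)\ge\|F_\tau\|_2^2$, and we conclude by \eqref{eq-T2}.
\end{proof}

\section{Existence in the absence of concentration}\label{sec-compact}

In this section we work on $\Omega$ itself and perturb one of the following two problems:
\begin{enumerate}[(a)]
\item $G=\Pm^{-1}$ with $m>0$ fixed, $p=p_1^*$, and $\alpha=1$;
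\item $G=A^{-1}$, $1<p<p^*_2$, and $\alpha=2$.
\end{enumerate}
In both cases $0\le Gf\le CI_\alpha f$ for $f\ge0$. Put $\bar r=\frac{p+1}p$ and
\[
\Lambda:=\sup\{\la Gf,f\ra~|~\|f\|_{\bar r}\le1\}<\infty,
\]
and let $\mathcal M$ be the set of nonnegative maximizers. Each $f\in\mathcal M$ satisfies $Gf=\Lambda f^{1/p}$.

\begin{lem}\label{lem-M}
The set $\mathcal M$ is nonempty and bounded in $L^\infty(\Omega)$.
\end{lem}

\begin{proof}
Let $f_j\ge0$ be a maximizing sequence with $f_j\rightharpoonup f$ in $L^{\bar r}$, and put $g_j=f_j-f$. Then
\begin{equation}\label{eq-sum}
\la Gf,f\ra+\la Gg_j,g_j\ra\to\Lambda.
\end{equation}
We claim that $\la Gg_j,g_j\ra\to0$. In case (b) this follows from the Rellich theorem.

In case (a) we argue as in \cite{BN} and \cite[Section 5]{CHS1}. First, $\Lambda>S$. Indeed, take $m_k\to0$, $p_k=p_1^*$ and $\ell_k=m_k^2$. Then $\ell_k^{n-1}=o(\ep_k)$, so $Q_k(g_{k,1})>0$ for large $k$ by Lemma \ref{lem-exp}. By scale invariance, $\Lambda>S$ for the mass $m_k$. The same then holds for every mass, because $\Pm^{-1}$ increases with $m$.

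The functions $Gg_j$ converge weakly to zero in the domain of $A^{1/4}$. Hence they converge to zero in $L^2$ and, along a subsequence, almost everywhere. By duality, $\|Gf\|_{p+1}^2\le\Lambda\la Gf,f\ra$ and
\[
\|Gg_j\|_{p+1}^2\le S\|A^{1/4}Gg_j\|_2^2\le S\la Gg_j,g_j\ra+Sm\|Gg_j\|_2^2.
\]
The Brezis--Lieb lemma \cite{BL} and the inequality $p+1>2$ now give
\begin{align*}
\Lambda^2\le\|Gf_j\|_{p+1}^2+o(1)&\le\|Gf\|_{p+1}^2+\|Gg_j\|_{p+1}^2+o(1)\\
&\le\Lambda\la Gf,f\ra+S\la Gg_j,g_j\ra+o(1).
\end{align*}
Together with \eqref{eq-sum} and $\Lambda>S$, this proves the claim.

It follows that $f\in\mathcal M$ and $\|f\|_{\bar r}=1$, so $f_j\to f$ strongly. Thus $\mathcal M$ is nonempty and compact in $L^{\bar r}$.

For $f\in\mathcal M$, put $w=f^{1/p}=\Lambda^{-1}Gf$ and $V=w^{p-1}$. Then $w\in L^{p^*_\alpha+1}$ by the Sobolev inequality, and $V$ ranges over a compact subset of $L^{n/\alpha}(\Omega)$. By the HLS inequality there is $L$, independent of $f$, such that the operator $\mathcal T\phi=\Lambda^{-1}G(V\mathbf 1_{\{V>L\}}\phi)$ has norm at most $\frac12$ on both $L^{p^*_\alpha+1}$ and $L^{2np}$. The function $w-\mathcal Tw=\Lambda^{-1}G(w^p\mathbf 1_{\{V\le L\}})$ is uniformly bounded. The Neumann series therefore gives $\|w\|_{2np}\le C$, and finally $\|w\|_\infty\le C\|w^p\|_{2n}\le C$.
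\end{proof}

\begin{prop}\label{prop-compact}
Let $p_k\to p$. In case (a) let $G^{(k)}=G$, and in case (b) let $G^{(k)}=(2m_k\mathcal P_{m_k})^{-1}$ with $m_k\to\infty$. Then for large $k$ the equation $u=G^{(k)}(u^{p_k})$ has a positive bounded solution $u_k$. Along a subsequence, $u_k\to\Lambda^{-\frac1{p-1}}f^{1/p}$ uniformly, for some $f\in\mathcal M$.
\end{prop}

\begin{proof}
Fix $M$ larger than $1$, $|\Omega|^{-1}$ and $\sup_{f\in\mathcal M}\|f\|_\infty$. Let $f_k,v_k,\zeta_k$ be given by Lemma \ref{lem-max} for $G^{(k)}$, $p_k$, $M$ and $N=1$. It suffices to show that every subsequence has a further subsequence along which $\zeta_k\to\Lambda$ and $f_k$ converges uniformly to an element of $\mathcal M$. Indeed, this implies that $\|f_k\|_\infty<M$ for large $k$.

We may assume that $f_k\rightharpoonup f$ in $L^2$ and $\zeta_k\to\zeta\in[0,\infty]$. By Lemma \ref{lem-inv}, $G^{(k)}-G\to0$ in the operator norm of $L^\infty$. So $v_k\to v:=Gf$ in $L^2$, and we may assume that the convergence also holds almost everywhere. Since $0\le f_k\le M$, we have $\|f_k\|_{\bar r}\to1$ and hence $\|f\|_{\bar r}\le1$.

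For $f_*\in\mathcal M$ and large $k$, the function $f_*/\|f_*\|_{(p_k+1)/p_k}$ is a competitor in Lemma \ref{lem-max}. Hence $\la Gf,f\ra=\lim\la v_k,f_k\ra\ge\Lambda$. Therefore $f\in\mathcal M$, and $0<f=(v/\Lambda)^p<M$. On the other hand, \eqref{eq-EL} shows that $f_k\to\min\{M,(v/\zeta)^p\}$ almost everywhere. This limit must be $f$, so $\zeta=\Lambda$ and $f_k\to f$ in $L^{2n}$. Then $v_k\to v$ uniformly, and $f_k\to f$ uniformly by \eqref{eq-EL}.
\end{proof}

\section{Existence near the thresholds: Proof of Theorems \ref{thm-ex} and \ref{thm-convex}}\label{sec-conc}

It remains to treat the case in which $p_k\to p^*_\alpha$ while $m_k$ tends to the corresponding limit. The constraint is now placed at the height of a bubble of width $\ell_k$. The next proposition shows that it is inactive when widening this bubble increases $Q_k$.

\begin{prop}\label{prop-conc}
Let $(m_k,p_k,\ell_k)$ be admissible, and suppose that for some $c_0>0$ and all large $k$,
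\begin{equation}\label{eq-crit}
\Phi_k'(1)=\delta_k+\beta a\ep_k-(n-\alpha)b\,(\ell_k/\rho_\alpha)^{n-\alpha}\ge c_0\eta_k.
\end{equation}
Then $p_k\in\mathcal E(m_k)$ for large $k$.
\end{prop}

\begin{proof}
Let $f_k,v_k,\zeta_k$ be given by Lemma \ref{lem-max} for $\Omega_k$, $G_k$ and $p_k$, with
\[
M=F(0)=\|F\|_\infty,\qquad N=\|F\|_r.
\]
It is enough to show that $\|f_k\|_\infty<M$ for large $k$. Suppose instead that $\|f_k\|_\infty=M$ along a subsequence.

We will use the following observation twice. If $0\le g_k\le M$, $g_k$ vanishes outside $\Omega_k$, and $s_k=r+O(\delta_k)$, then
\begin{equation}\label{eq-change}
\limsup_{k\to\infty}\|g_k\|_{s_k}=\limsup_{k\to\infty}\|g_k\|_r.
\end{equation}
Indeed, for $s<s'$ we have $\|g_k\|_s\le|\Omega_k|^{1/s-1/s'}\|g_k\|_{s'}$ and $\|g_k\|_{s'}\le M^{1-s/s'}\|g_k\|_s^{s/s'}$, while $\delta_k\log|\Omega_k|\to0$.

\smallskip
\noindent\emph{Step 1: A lower bound for $Q_k(f_k)$.}
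We have $|\Phi_k''|\le C\eta_k$ on $[1,2]$. By \eqref{eq-crit}, there are $\tau_0\in(1,2)$ and $c_1>0$ such that $\Phi_k(\tau_0)\ge\Phi_k(1)+2c_1\eta_k$. Since $\|F_{\tau_0}\|_\infty<M$ and $\|g_{k,\tau_0}\|_{r_k}\to N$, the function $Ng_{k,\tau_0}/\|g_{k,\tau_0}\|_{r_k}$ is a competitor for large $k$. Lemma \ref{lem-exp} $(ii)$ then gives
\begin{equation}\label{eq-lower}
Q_k(f_k)\ge\Phi_k(1)+c_1\eta_k.
\end{equation}
In particular, $\liminf\la G_kf_k,f_k\ra\ge SN^2=E_*$.

\smallskip
\noindent\emph{Step 2: Convergence to $F$ in $L^r$.}
By \eqref{eq-change}, $\|f_k\|_r\to N$. By \eqref{eq-T1} or \eqref{eq-T2}, $\la T_kf_k,f_k\ra\to0$. So Step 1, \eqref{eq-split} and the sharp HLS inequality imply that $\la I_\alpha f_k,f_k\ra\to E_*$. Proposition \ref{prop-known} $(i)$ provides $x_k$ and $\tau_k$ such that, along a subsequence,
\[
\|f_k(\cdot+x_k)-F_{\tau_k}\|_r\to0,\qquad\tau_k\to\tau\in[0,\infty].
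\]
The functions $\tau_k^{(n+\alpha)/2}f_k(x_k+\tau_k\,\cdot)$ converge to $F$ in $L^r$ and are bounded by $\tau_k^{(n+\alpha)/2}\|F\|_\infty$. Hence $\tau\ge1$.

With the convention $F_\infty=W_\infty=0$, we have $f_k(\cdot+x_k)\to F_\tau$ in $L^q$ for all $r<q<\infty$. Since $r<n/\alpha$, we may use one exponent on each side of $n/\alpha$ to see that $I_\alpha f_k(\cdot+x_k)\to W_\tau$ uniformly. Also $\|T_kf_k\|_\infty\to0$ by \eqref{eq-T1} or \eqref{eq-T2}. Thus
\[
\limsup_{k\to\infty}\|v_k\|_\infty\le W_\tau(0).
\]
Outside any neighborhood of the origin, the supremum of $F_\tau$ is less than $M$. So $|\{f_k=M\}|\to0$. As $N^{r_k}\to E_*$, the inequality in \eqref{eq-EL} gives $\liminf\zeta_k\ge1$. The equation in \eqref{eq-EL} now yields
\[
M=\lim_{k\to\infty}\|f_k\|_\infty\le W_\tau(0)^{p^*_\alpha}=\tau^{-\frac{n+\alpha}2}M.
\]
Therefore $\tau=1$, and $f_k(\cdot+x_k)\to F$ in $L^r$.

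\smallskip
\noindent\emph{Step 3: Convergence to $F$ in $L^1$.}
Write $f_k=V_kw_k$, where $w_k=f_k^{1/p_k}$ and $V_k=f_k^{1-1/p_k}$. By \eqref{eq-EL} and Step 2, $w_k\le2G_kf_k$ for large $k$. Fix $q$ with $\frac n{n-\alpha}<q<p_\alpha^*$, define $q'>1$ by $\frac1{q'}=\frac1q+\frac\alpha n$, and let $O_{k,R}=\R^n\setminus B_R(x_k)$. By \eqref{eq-T1} or \eqref{eq-T2}, and the HLS and H\"older inequalities,
\[
\|w_k\|_q\le C\|f_k\|_{q'}+C\ep_k\|f_k\|_q\le C_R+C\big(\|V_k\|_{L^{n/\alpha}(O_{k,R})}+\ep_k\big)\|w_k\|_q,
\]
where $C$ does not depend on $R$. The exponent $s_k=\frac n\alpha(1-\frac1{p_k})$ equals $r+O(\delta_k)$. So \eqref{eq-change} and Step 2 give
\[
\limsup_{k\to\infty}\int_{O_{k,R}}V_k^{n/\alpha}dx=\limsup_{k\to\infty}\int_{O_{k,R}}f_k^{s_k}dx=\int_{|x|>R}F^rdx.
\]
Each $\|w_k\|_q$ is finite. Taking $R$ large, we can therefore absorb the last term and obtain $\int f_k^{q/p_k}dx\le C$. For all $s>0$ and $R>0$ it follows that
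\[
\int_{O_{k,R}}f_k\,dx\le Cs^{1-q/p_k}+s^{1-r}\int_{O_{k,R}}f_k^r\,dx.
\]
Recall that $q/p_k\to q/p^*_\alpha<1$. We let $k\to\infty$, then $R\to\infty$, and then $s\to0$. This shows that no mass escapes to infinity, so $f_k(\cdot+x_k)\to F$ in $L^1$.

\smallskip
Lemma \ref{lem-exp} $(i)$ now gives $Q_k(f_k)\le\Phi_k(1)+o(\eta_k)$, which contradicts \eqref{eq-lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ex}]
By \cite[Theorem 1.1]{CHS1}, $(1,p_1^*)\subset\mathcal E(m)$ for every $m>0$. By case (a) of Proposition \ref{prop-compact}, $\mathcal E(m)$ also contains a neighborhood of $p_1^*$. Hence $\underline p(m)>p_1^*$.

Suppose that \eqref{eq-ex-1} fails (then $\alpha=1$) or that \eqref{eq-ex-2} fails (then $\alpha=2$). By \eqref{eq-kappa}, there are masses $m_k$ tending to the corresponding limit, and exponents $p_k>p_1^*$ with $p_k\notin\mathcal E(m_k)$, such that
\[
\frac{\sigma(p_k)-\alpha}{m_k^\theta}=-\frac{\delta_k}{m_k^\theta}\to d\in[-\infty,\Psi(\rho_\alpha)).
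\]

Assume first that $d$ is finite, as it must be when $\alpha=1$. Let $\tau_*$ be the maximum point of $\psi(\cdot\,;\rho_\alpha)$ and take $\ell_k=\tau_*\ell(m_k)$. By \eqref{eq-ell}, the sequence is admissible, $\eta_k=O(m_k^\theta)$, and
\[
\Phi_k'(1)=\big(\Psi(\rho_\alpha)-d+o(1)\big)m_k^\theta.
\]
So Proposition \ref{prop-conc} gives $p_k\in\mathcal E(m_k)$ for large $k$, a contradiction.

Assume now that $d=-\infty$. Then $\alpha=2$, $\delta_k>0$ and $m_k^\theta=o(\delta_k)$. Case (b) of Proposition \ref{prop-compact} excludes any limit point of $p_k$ below $p_2^*$, so $\delta_k\to0$. Take $\ell_k=\max\{\ell(m_k),\delta_k^2\}$. Then
\[
\ep_k\le m_k^\theta=o(\delta_k),\qquad\ell_k^{n-2}\le m_k^\theta+\delta_k^2=o(\delta_k),\qquad|\log\ell_k|\le2|\log\delta_k|.
\]
The sequence is admissible and $\Phi_k'(1)/\eta_k\to1$. Proposition \ref{prop-conc} again gives a contradiction. This proves \eqref{eq-ex-1} and \eqref{eq-ex-2}.

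Finally, fix $1<p<p_2^*$. For large $m$, define $u_m$ by letting $(2m)^{1/(p-1)}u_m$ be the solution obtained from a maximizer in the proof of Proposition \ref{prop-compact}, case (b). The subsequential limits $u=\Lambda^{-1/(p-1)}f^{1/p}$ solve \eqref{eq-limit} and satisfy $\int u^{p+1}dx=\Lambda^{-\frac{p+1}{p-1}}$. If $w$ is any nontrivial solution of \eqref{eq-limit}, then $g=|w|^{p-1}w$ and $e=\int|w|^{p+1}dx$ satisfy
\[
e=\la A^{-1}g,g\ra\le\Lambda e^{\frac{2p}{p+1}},
\]
so $e\ge\Lambda^{-\frac{p+1}{p-1}}$. The energy of $w$ is $(\frac12-\frac1{p+1})e$. Hence $u$ has least energy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-convex}]
Fix $\alpha$, and translate $\Omega$ so that $R_\alpha$ attains its minimum at the origin. Since $\Omega$ is convex, $x\cdot\nu>0$ on $\partial\Omega$. By Proposition \ref{prop-convex},
\[
y\cdot\nabla R_\alpha(y)\ge R_\alpha(y)-R_\alpha(0)\ge0\qquad\textrm{for}~y\in\Omega.
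\]
So the infimum in \eqref{eq-rhohat} is attained at $y=0$, and $\hat\rho_\alpha=\rho_\alpha$. As $\underline p(m)\le\overline p(m)$, the result follows from Theorem \ref{thm-ex} and Theorem \ref{thm-ne} $(ii)$.
\end{proof}

\appendix

\section{Computation of the constants}

Here we verify \eqref{eq-kappa}. Write $W=W(0)(1+|x|^2)^{-\frac{n-\alpha}2}$. Then
\[
F=(-\Delta)^{\alpha/2}W=\mathfrak d_\alpha W(0)(1+|x|^2)^{-\frac{n+\alpha}2},\qquad\mathfrak d_1=n-1,\quad\mathfrak d_2=n(n-2).
\]
Comparing the two sides of $W=I_\alpha F$ at infinity gives $\gamma_\alpha\|F\|_1=W(0)$. With
\[
Z(s):=\int_{\R^n}(1+|x|^2)^{-s}dx=\pi^{n/2}\frac{\Gamma(s-n/2)}{\Gamma(s)},
\]
we have $E_*=\mathfrak d_\alpha W(0)^2Z(n)$ and $b=Z(\frac{n+\alpha}2)/Z(n)$. Note also that $\sigma'(p^*_\alpha)=\frac{(n-\alpha)^2}{2n}$.

Let $\alpha=1$. Then $a=\frac{Z(n-1)}{(n-1)Z(n)}=\frac2{n-2}$, and $b=2^{n-1}$ by the duplication formula. In the variable $s=2\tau/\rho$,
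\[
\psi=\frac{\rho s}{n-2}-(n-1)s^{n-1}.
\]
The maximum is attained where $s^{n-2}=\frac\rho{(n-1)^2(n-2)}$, and it equals $(n-1)(n-2)s^{n-1}$. Multiplying by $\frac{2n}{(n-1)^2}$ gives $\kappa_1\rho^{\frac{n-1}{n-2}}$.

Let $\alpha=2$. Then
\[
a=\frac{n(n-2)Z(n+2)}{4Z(n)}=\frac{n(n^2-4)}{16(n+1)},\qquad b=\frac{2\,\Gamma(n)}{n\,\Gamma(n/2)^2}.
\]
In the variable $s=\tau/\rho$,
\[
-\psi=\frac{2a}{\rho^2s^2}+(n-2)bs^{n-2}.
\]
The minimum is attained where $s^n=\frac{4a}{(n-2)^2b\rho^2}$, and it equals $\frac{n(n-2)}2bs^{n-2}$. Multiplying by $\frac{2n}{(n-2)^2}$ gives $\kappa_2\rho^{-\frac{2(n-2)}n}$.

\end{document}
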